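\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\diam}{\operatorname{diam}}

\title{A discrete Haagerup group with every isometric action on an $L^p$-space bounded or proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
A group has property $BP_{L^p}$ if all its unbounded affine isometric actions on $L^p$-spaces are proper. The groups $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$ have $BP_{L^2}$ without having Kazhdan's property (T), and Tessera and Valette raised the problem of finding a discrete group with this behaviour. We construct an infinite, finitely generated group which has the Haagerup property and has $BP_{L^p}$ for every $1\leq p<\infty$. A generating subset of this group is a Kazhdan set if and only if it is infinite.
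\end{abstract}

\section{Introduction}

Consider a continuous action of a locally compact group $G$ by affine isometries on an $L^p$-space, where $1\leq p<\infty$. Each vector $v$ gives a function $L(g)=\|gv-v\|$ on $G$, called an {\it $L^p$-type length function}. The action is {\it bounded} if $L$ is bounded, and {\it proper} if $L$ tends to infinity at infinity.

\begin{Def} (see \cite{TV}) The group $G$ has property $BP_{L^p}$ if each unbounded $L^p$-type length function on $G$ is proper.
\end{Def}

This holds vacuously if every such action has a fixed point. That is property $FL^p$; for $p=2$ it is called FH, and for discrete countable groups it is the same as property (T). The interesting case is therefore that of a group with $BP_{L^2}$ and without FH. Such a group acts properly on a Hilbert space, i.e.\ it has the Haagerup property.

Shalom (\cite{Sha}, Theorem 3.4) found the first examples, namely $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$. Two explanations of his result are now available. One is Cornulier's property PL \cite{Cor}, which is the same alternative for locally bounded isometric actions on arbitrary metric spaces. The other is the Howe-Moore property (\cite{TV}, Proposition 6.2). For discrete groups, the known results go in the opposite direction. Actions on Hilbert spaces that are neither bounded nor proper were constructed by Edelstein \cite{Edel} for $\Z$, by Tessera and Valette \cite{TV} for all infinite abelian groups, and by Peterson and Thom \cite{PeTh} for groups with positive first $L^2$-Betti number and an infinite amenable subgroup. Remark 2.5 of \cite{TV} records that no discrete group was known to have $BP_{L^2}$ without FH. It thus remained possible that, among discrete groups, the bounded/proper alternative characterizes property (T).

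We show that it does not.

\begin{Thm}\label{main} There exists an infinite, finitely generated group which has the Haagerup property, and has property $BP_{L^p}$ for every $p\in[1,\infty)$.
\end{Thm}

The alternative holds in a quantitative form, of which Theorem \ref{main} is an immediate consequence.

\begin{Thm}\label{quant} There exists an infinite group $G$, with a finite generating set $S$, such that:
\begin{enumerate}
\item[a)] $G$ has an unbounded affine isometric action on a Hilbert space;
\item[b)] for every $p\in[1,\infty)$ there is a constant $C_p$ such that every $L^p$-type length function $L$ on $G$ satisfies
$$\sup_{g\in G}L(g)\leq C_p\Big(\max_{s\in S}L(s)+\liminf_{t\rightarrow\infty}L(t)\Big);$$
\item[c)] $G$ has a non-abelian free subgroup and a subgroup of index 2.
\end{enumerate}
\end{Thm}

A subset $A$ of a group is a {\it Kazhdan set}, with constant $\kappa>0$, if every unitary representation with a unit vector moved less than $\kappa$ by all elements of $A$ has a non-zero invariant vector. See \cite{BaGr} for the problem of finding small Kazhdan sets in groups without property (T).

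\begin{Cor}\label{conseq} Let $G$ and $S$ be as in Theorem \ref{quant}.
\begin{enumerate}
\item[a)] For every $p\in[1,\infty)$, the group $G$ acts properly on an $L^p$-space, while its quotients by infinite normal subgroups have property $FL^p$.
\item[b)] Every action of $G$ on a space with measured walls is bounded or proper.
\item[c)] The sets $S\cup A$, with $A\subset G$ infinite, are Kazhdan sets with a common constant. A generating subset of $G$ is a Kazhdan set if and only if it is infinite.
\item[d)] $G$ has neither property PL nor the Howe-Moore property.
\end{enumerate}
\end{Cor}

So neither of the two explanations of Shalom's theorem applies to $G$.

The group $G$ is a direct limit of hyperbolic groups. For each long element $t$, we force certain words of bounded length in $t$ and $S$ to generate a large finite group whose Cayley graph is an expander. The Poincar\'e inequality bounds $L$ on that finite group in terms of $L(t)$, and this leads to part (b) of Theorem \ref{quant}. The difficulty is to avoid property (T), as relations of this kind tend to produce it. We do this by carrying a system of walls through all the quotients. Since every $t$ has to be treated, the relations cannot be chosen generic with respect to the walls, and the successive scales cannot be chosen lacunary. Instead we colour the walls, so that elements outside a subgroup of index 2 change the colours, and so that walls of different colours never run parallel for long. The axis of a colour-changing element then cannot follow any wall. The colours survive in each quotient because walls of different colours are glued along the relations at different distances.

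Several ingredients come from earlier work. We use the iterated small cancellation theory of Delzant and Gromov \cite{DeGr}, in the form given by Coulon \cite{Cou}, with relators modelled on those of Ol'shanskii \cite{Ols}. Expanders were used to force fixed points by Gromov \cite{Gro} and, through finite subgroups, by Lubotzky, Manning and Wilton \cite{LMW}. Osin and Sonkin \cite{OsSo} used small cancellation to impose a Kazhdan-type inequality on all finite generating sets at once. Extending walls across relators by pairing them is Wise's idea \cite{Wis,Wis2}; see \cite{MaSt} for the problem of balancing such pairings. The closest result on the Haagerup side is the theorem of Arzhantseva and Osajda \cite{ArOs} on infinitely presented classical small cancellation groups.

Here is the plan of the paper. Section 2 collects the tools. Section 3 introduces coloured walls and states the inductive step, Proposition \ref{step}, from which Theorem \ref{quant} is deduced in Section 4. The inductive step is proved in Sections 5 to 7, which deal in turn with the relations, the walls and the quotient. Corollary \ref{conseq} is proved in Section 8.

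\section{Generalities on hyperbolic spaces and expanders}

\subsection{Overlaps and isometries}

Hyperbolicity refers to the four-point inequality. We write $[x,y]$ for a geodesic, $(x|y)_w$ for the Gromov product, and $Z^{+r}$ for the closed $r$-neighborhood of $Z$. A {\it projection} is a nearest-point projection. The {\it overlap} of two subsets is
$$\ov(Z,Z')=\sup_{r\geq0}\big(\diam(Z^{+r}\cap Z'^{+r})-2r\big),\qquad\mbox{with }\diam\emptyset=0.$$
We will use the following standard facts on a geodesic $\delta$-hyperbolic space. They follow from approximation by trees and from the stability of local quasi-geodesics (see \cite{CDP}, or Section 2 of \cite{Cou}). The implied constants are absolute.

\begin{enumerate}
\item[(H1)] Let $Z,Z'$ be $\theta$-quasi-convex. Up to $O(\theta+\delta)$, their overlap is the diameter of the projection of $Z'$ to $Z$. It is also, with the same error, the supremum of the lengths of geodesics lying within $\theta+10\delta$ of both sets.
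\item[(H2)] Let $u,u'$ be projections of $x,y$ to a $\theta$-quasi-convex set, with $d(u,u')$ large compared to $\theta+\delta$. The path $[x,u]\cup[u,u']\cup[u',y]$ has length $d(x,y)+O(\theta+\delta)$, and is at Hausdorff distance $O(\theta+\delta)$ from $[x,y]$.
\item[(H3)] Let $\sigma_0\tau_1\sigma_1\cdots\tau_n\sigma_n$ be a concatenation of geodesics. Assume that all the overlaps $\ov(\sigma_{i-1},\tau_i)$, $\ov(\tau_i,\sigma_i)$, $\ov(\tau_i,\tau_{i+1})$ are at most $l$, and that the $\tau_i$ are longer than a suitable absolute multiple of $l+\delta$. Then a geodesic with the same endpoints splits into consecutive, possibly degenerate, segments at Hausdorff distance $O(l+\delta)$ from $\sigma_0,\tau_1,\ldots,\sigma_n$ respectively. We call them the {\it shadows} of the pieces.
\item[(H4)] An isometry moving $x$ and $y$ by at most $\eps$ moves every point of $[x,y]$ by at most $\eps+O(\delta)$. At distance more than $2\eps+O(\delta)$ from the endpoints, it agrees up to $O(\delta)$ with a shift along $[x,y]$. A finite group of isometries has an orbit of diameter $O(\delta)$.
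\end{enumerate}

We let $\eps_0$ be a large absolute multiple of $\delta$, exceeding the terms $O(\delta)$ in (H4) and in the proofs of Lemmas \ref{acyl} and \ref{seed}.

Let a group $H$ act properly and co-compactly on a proper geodesic $\delta$-hyperbolic space $X$. An element $a$ of infinite order is loxodromic. We denote by $[a]$ its stable translation length and by $E(a)$ the maximal virtually cyclic subgroup containing it. The group $E(a)$ is its own normalizer, and distinct subgroups of this form have finite intersection. Let $H_\eps(x,y)$ be the set of elements moving both $x$ and $y$ by at most $\eps$. A subset of $H$ is {\it tame} if its elements commute and its non-trivial elements have infinite order.

\begin{Lem}\label{acyl} Let $R\geq100\eps_0$. Assume that $H$ has no involution, and that $H_{\eps_0}(x,y)$ is tame whenever $d(x,y)\geq R/2$. Then every $E(a)$ is cyclic, and $H_\eps(x,y)$ is tame whenever $d(x,y)\geq R+100\eps$.
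\end{Lem}

{\bf Proof:} As there is no involution, $E(a)$ is an extension of $\Z$ by a finite normal subgroup. That subgroup moves all points of an axis of $a$ by $O(\delta)$, so it is trivial.

Let $g,h\in H_\eps(x,y)$, and let $I$ be the central subsegment of $[x,y]$ of length $R/2$. If $g$ has finite order, its shift is $O(\delta)$, since a larger shift would make it loxodromic. Then $g$ moves the points of $I$ by at most $\eps_0$, so $g=1$. In general the shifts cancel in the commutator $c=[g,h]$, so that $c$, $gcg^{-1}$ and $hch^{-1}$ move the points of $I$ by $O(\delta)$. If $c\neq1$, it has infinite order and commutes with these two conjugates. Then $g$ and $h$ belong to the cyclic group $E(c)$, a contradiction. \hfill$\square$

\subsection{Small cancellation}

Let $H$ act properly and co-compactly on a proper geodesic $\delta'$-hyperbolic space $(X',d')$. A subset is {\it strongly quasi-convex} if it is $2\delta'$-quasi-convex and its induced length metric is at most $d'+8\delta'$. For a closed $\theta$-quasi-convex set, the closed neighborhoods of radius at least $\theta+10\delta'$ have this property. Consider an $H$-invariant family, with finitely many orbits, of pairs $(P,Y)$ where $Y$ is closed and strongly quasi-convex, and $P$ is a normal subgroup of $\mathrm{Stab}(Y)$ acting co-compactly on $Y$. Let $V$ be the subgroup generated by all the $P$'s, and set $\bar H=H/V$.

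The {\it cone-off} $(\dot X,\dot d)$ is the length space obtained by attaching to $X'$ a hyperbolic cone of radius $\rho$ along each $Y$. The set $\dot X\setminus X'$ is the disjoint union of the {\it open cones}, which are the open balls of radius $\rho$ around the apices. The {\it depth} of a point $x$ is its distance to $X'$. It is attained at the {\it radial projection} of $x$, which is $x$ itself if $x\in X'$, and lies in $Y$ if $x$ is in the cone over $Y$. For $x,y\in X'$ one has
\begin{equation}\label{compare}
\dot d(x,y)\leq d'(x,y),\qquad\mbox{and}\qquad d'(x,y)\leq\pi\sinh(\dot d(x,y)/2)\ \mbox{ if }\ \dot d(x,y)<2\rho.
\end{equation}
Set $\bar X=\dot X/V$. These facts and the next theorem are proved in Sections 3 to 6 of \cite{Cou}; see also Theorem 4.8 of \cite{Cou2}.

\begin{Thm}\label{SC} (Delzant-Gromov, Coulon) There are absolute constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. Assume that $\rho\geq\rho_0$, that $\delta'\leq\delta_0$, that $\diam(Y_1^{+5\delta'}\cap Y_2^{+5\delta'})\leq\Delta_0$ for distinct members of the family, and that non-trivial elements of the groups $P$ move every point of $X'$ by at least $10\pi\sinh\rho$. Then:
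\begin{enumerate}
\item[a)] $\dot X$ and $\bar X$ are $\delta_1$-hyperbolic, $\bar X$ is proper and geodesic, and $\bar H$ acts properly and co-compactly on $\bar X$;
\item[b)] $\mathrm{Stab}(Y)/P$ embeds in $\bar H$ as the stabilizer of the image of the corresponding apex;
\item[c)] $V$ acts freely off the apices, and if $x\in\dot X$ is at distance at least $\rho/10$ from all apices, then $B(x,\rho/20)$ maps isometrically onto $B(\bar x,\rho/20)$.
\end{enumerate}
\end{Thm}

For $x$ as in (c), an element of $\bar H$ moving $\bar x$ by at most $\rho/100$ has a unique preimage moving $x$ by the same amount. We call it the {\it lift at $x$}. A relation $\bar g\bar h=\bar k$ between three such elements also holds between their lifts.

\subsection{Finite quotients of a free group}

\begin{Lem}\label{expander} There are constants $c_p$, for $1\leq p<\infty$, with the following property. Let $K$ be the free group on $x_1,x_2,y$. For every finite subset of $K$, there is a homomorphism from $K$ onto a finite group $Q$ of odd order, injective on that subset, such that every $L^p$-type length function on $Q$ satisfies $\max_QL\leq c_p\max(L(x_1),L(x_2))$.
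\end{Lem}

{\bf Proof:} The matrices $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$ freely generate a Zariski-dense subgroup of $\mathrm{SL}_2(\Z)$, which we identify with $\langle x_1,x_2\rangle$. Sending $y$ to a high power of a suitable element gives a retraction $K\rightarrow\langle x_1,x_2\rangle$ that is injective on the given set \cite{Bau}. Compose it with reduction modulo a large power of 3. The image $Q$ is a 3-group, and by Theorem 1 in \cite{BoVa} the Cayley graphs of these groups with respect to $x_1,x_2$ form a family of expanders. Expanders satisfy a uniform $p$-Poincar\'e inequality for maps into $L^p$-spaces \cite{Mat}. Applied to an orbit map, it bounds the average of $L$ over $Q$ by a constant times $\max(L(x_1),L(x_2))$. By sub-additivity, $\max_QL$ is at most twice this average. \hfill$\square$

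\section{Generalities on coloured walls}

{\bf Notation:} Let $\Gamma=\langle s_0\rangle*\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$, where $s_0$ has infinite order and $s_1,s_2,s_3$ have order 3. Let $S=\{s_0^{\pm1},\ldots,s_3^{\pm1}\}$. Let $\chi:\Gamma\rightarrow\Z/2\Z$ be the parity of the exponent of $s_0$; an element is {\it even} or {\it odd} according to its image under $\chi$. The subgroup $F=\langle s_1^{-1}s_2,s_1^{-1}s_3\rangle$ is free of rank 2.

\medskip
From now on $\delta=\max(1,\delta_1)$. We use four more constants $\theta,\eta,D,\rho$, and we set $R=100\rho$. The values of $\theta$ and $D$, large in terms of $\delta$, will be determined in Section 7. We take $\eta$ large enough in terms of $\theta$ and $\delta$ to have:
\begin{enumerate}
\item[(H5)] If a $\theta$-quasi-convex set meets a subsegment $I$ of a geodesic $\gamma$, and is at distance at least $\eta$ from the endpoints of $I$, then its projection to $\gamma$ lies in $I$.
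\end{enumerate}
Finally, $\rho\geq\rho_0$ is large compared to all of these.

\begin{Def} Let $H$ act by isometries on $X$. A {\it system of walls} is an $H$-set $\WW$ together with an equivariant assignment $W\mapsto(Z_W,f_W)$. Here the {\it carrier} $Z_W$ is a non-empty closed subset of $X$, and $f_W:X\rightarrow\Z/2\Z$ is a function, defined up to an additive constant, which is constant along every path avoiding $Z_W$. The wall $W$ {\it separates} $x$ from $y$ if $f_W(x)\neq f_W(y)$. Distinct walls may have the same carrier and the same function.
\end{Def}

Given a base-point $o\in X$, we write $|h|=d(o,ho)$, and we denote by $\psi(h)$ the number of walls separating $o$ from $ho$.

\begin{Def}\label{stage} A {\it stage of weight} $M\geq1$ consists of a quotient $H$ of $\Gamma$ through which $\chi$ factors, a proper co-compact action of $H$ on a proper geodesic $\delta$-hyperbolic space $X$, a base-point $o$, and a system of walls $\WW$, subject to the following conditions.
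\begin{enumerate}
\item[(S1)] $H$ has no involution, and $H_{\eps_0}(x,y)$ is tame whenever $d(x,y)\geq R/2$.
\item[(S2)] $|s|\leq1$ for $s\in S$. For $i,j\in\{1,2,3\}$, the points moved at most $\eps_0$ by $s_i$ lie within $D$ of $o$, and $hs_ih^{-1}=s_j$ implies $i=j$ and $h\in\langle s_i\rangle$.
\item[(S3)] Each wall has a colour in $\{0,1,2,3\}$. Even elements preserve colours, and odd elements permute them by $(01)(23)$. Carriers are $\theta$-quasi-convex, and carriers of walls of different colours have overlap at most $\theta$. Walls of colours 2 and 3 separate no points. The group $F$ embeds in $H$ and fixes a wall of colour 2.
\item[(S4)] $\psi(s)\leq M$ for $s\in S$. Any two points at distance at least $R$ are separated by at least $M$ walls whose carriers are at distance at least $\eta$ from both.
\end{enumerate}
\end{Def}

The only purpose of colours 2 and 3 is to ensure that
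\begin{equation}\label{free}
F\mbox{ acts freely on the walls of colours 0 and 1.}
\end{equation}
Indeed a non-trivial element of $F$ is loxodromic, so any two carriers that it preserves have infinite overlap.

\begin{Ex}\label{base} Write $\Gamma$ as the fundamental group of a graph of groups with trivial edge groups: a central vertex with trivial group carries a loop made of two edges, and is joined by an edge to each of three vertices with groups $\langle s_1\rangle,\langle s_2\rangle,\langle s_3\rangle$. Let $X$ be the Bass-Serre tree, with edges of length $1/2$, and let $o$ be the base vertex above the central one. To each edge associate one wall of colour 0 and one of colour 1, carried by its midpoint and separating its two sides. Let $\Gamma$ act on these colours through $\chi$. Add the translates by $h\in\Gamma$ of the minimal subtree of $\langle s_1,s_2,s_3\rangle$, with constant function and colour $2+\chi(h)$; distinct translates are disjoint. This is a stage of weight 4. For (S1), note that a commutator of elements of $H_{\eps_0}(x,y)$ fixes an edge.
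\end{Ex}

\begin{Def} A {\it seed} of a stage is an odd element $a\in H$ with $|a|\leq R$ and $[a]\geq1$.
\end{Def}

\begin{Lem}\label{seed} If $|t|\geq3D$, there is a word $w$ of length at most 2 in $S$ such that $tw$ is odd and $[tw]\geq1$. If moreover $|t|\leq R-2$, then $tw$ is a seed.
\end{Lem}

{\bf Proof:} Let $t_1$ be the odd element among $t$ and $ts_0$. By (S2) and thinness of triangles, the three points $s_1^jt_1o$ have pairwise Gromov products at $o$ at most $D+O(\delta)$. Hence $(t_1^{-1}o|s_1^jt_1o)_o\leq D+O(\delta)$ for some $j$. The element $u=t_1s_1^j$ then satisfies $[u]\geq|u|-2(u^{-1}o|uo)_o-O(\delta)\geq D-O(\delta)\geq1$. \hfill$\square$

\medskip
Here is the inductive step.

\begin{Prop}\label{step} The constants $\theta,\eta,D,\rho$ can be chosen, together with constants $J$ and $C'_p$ for $1\leq p<\infty$, so that the following holds. Each stage $(H,X,o,\WW)$ of weight $M$ has a finite set $\Aa$ of seeds, into which every seed is conjugated by an element of $S\cup\{1\}$, with the following property.

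Choose an integer $n$ and, for each $a\in\Aa$, an even element $g_a\in H$ with $|g_a|\leq1$ and $\psi(g_a)\leq M$, called the target of $a$. Then there is a stage $(\bar H,\bar X,\bar o,\bar\WW)$ of weight $4M$, with $\bar H$ a quotient of $H$, such that:
\begin{enumerate}
\item[a)] $|\bar h|\leq|h|/2$ for all $h\in H$;
\item[b)] $\bar\psi(\bar h)=2\psi(h)$ whenever $|h|\leq2R$;
\item[c)] if $\bar t\in\bar H$ and $|\bar t|<3D$, then either $\bar t$ has a preimage $t$ with $|t|<3D$, or some seed of $\bar H$ is a word of length at most $J$ in $\bar t$ and $S$;
\item[d)] for each $a\in\Aa$ there is a finite subgroup $Q_a$ of $\bar H$, with at least $n$ elements $q$ such that $3D\leq|q|\leq R-2$, and every $L^p$-type length function $L$ on $\bar H$ satisfies
$$\max_{Q_a\cup\{\bar g_a\}}L\leq C'_p\big(L(\bar a)+\max_SL\big).$$
\end{enumerate}
\end{Prop}

\section{The limit group: proof of Theorem \ref{quant}}

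Starting from Example \ref{base}, we apply Proposition \ref{step} repeatedly. This gives stages $(H_k,X_k,o_k,\WW_k)$ of weight $4^{k+1}$, with associated $|\cdot|_k$, $\psi_k$ and $\Aa_k$. We must specify the targets and the integers $n$.

By (a) and (b), we have $|s|_k\leq2^{-k}$ and $\psi_k(s)\leq4\cdot2^k$ for $s\in S$. So the set $B_k$ of even elements of $\Gamma$ of word length at most $2^k$ consists of allowed targets at stage $k$. At stage 0 we take all targets trivial. When passing from stage $k$ to stage $k+1$, we take $n=9^3\,\#\Aa_k\,\#B_{k+1}$.

For $a\in\Aa_k$, each of the $n$ elements $q\in Q_a$ in (d) gives, by Lemma \ref{seed}, an element $sqws^{-1}\in\Aa_{k+1}$, where $s\in S\cup\{1\}$ and $w$ has length at most 2. An element of $\Aa_{k+1}$ arises in this way from at most $9^3$ elements $q$. We may therefore choose pairwise distinct elements
$$\phi(a,g)\in\Aa_{k+1}\qquad(a\in\Aa_k,\ g\in B_{k+1}),$$
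with $\phi(a,g)$ of the above form for some $q\in Q_a$. We give $\phi(a,g)$ the target $g$, and we give the other elements of $\Aa_{k+1}$ the target 1.

Let $G$ be the direct limit of the groups $H_k$. It contains $F$ and $\chi$ factors through it, which proves part (c) of the theorem.

\medskip
{\bf Proof of (a):} For $g\in\Gamma$, the sequence $2^{-k}\psi_k(g)$ is constant from the first index with $|g|_k\leq2R$ onwards. Call its limit $\Psi(g)$. Each $\psi_k$ comes from an invariant wall distance, so it is conditionally negative definite on $H_k$. Hence $\Psi$ defines a conditionally negative definite function on $G$, and $\sqrt\Psi$ is an $L^2$-type length function. Since $H_k$ is infinite and the generators move $o_k$ by at most 1, there is $g\in\Gamma$ with $R\leq|g|_k\leq R+1$. By (S4), $\Psi(g)=2^{-k}\psi_k(g)\geq2^{k+2}$. So $\Psi$ is unbounded.

\medskip
{\bf Proof of (b):} Let $L$ be an $L^p$-type length function on $G$. We also view it as a function on each $H_k$, and we set $L_S=\max_SL$. For $t\in G$, let $\ell_k(t)$ be the least value of $|\cdot|_k$ on the preimages of $t$ in $H_k$. Then $\ell_{k+1}(t)\leq\ell_k(t)/2$.

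Fix $j\geq0$. By properness, all but finitely many $t\in G$ satisfy $\ell_j(t)\geq3D$. For such a $t$, let $k>j$ be the first index with $\ell_k(t)<3D$. Apply Proposition \ref{step}(c) to a shortest preimage of $t$ in $H_k$. The first alternative is excluded, so some $a\in\Aa_k$ satisfies
$$L(a)\leq(J+2)(L(t)+L_S).$$
For every $g\in B_{k+1}$, two applications of Proposition \ref{step}(d) give
$$L(\phi(a,g))\leq C'_p(L(a)+L_S)+4L_S,\qquad L(g)\leq C'_p\big(L(\phi(a,g))+L_S\big).$$
Thus $\max_{B_j}L\leq C''_p(L(t)+L_S)$ for all but finitely many $t$, with $C''_p$ depending only on $p$. The sets $B_j$ exhaust the even elements, and an odd element is the product of an even one by $s_0$. So (b) holds with $C_p=C''_p+1$. \hfill$\square$

\section{The relations}

We begin the proof of Proposition \ref{step}. Fix a stage $(H,X,o,\WW)$ of weight $M$. In this section and the next, {\it the constants in $O(\cdot)$ depend only on $\delta,\theta,\eta,D,\rho$}. In particular they do not depend on the stage or on its weight. We use an even integer $m$, large compared to these constants, and an odd integer $N$, large compared to $m$. Both are fixed once and for all.

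\subsection{Axes of seeds}

A word in elements of $H$, read from a point $ho$, defines a broken geodesic through points of the orbit of $o$. We choose its segments equivariantly and call them {\it letters}. For a seed $a$, let $A_a$ be the line through the points $a^jo$. Since $|a|\leq R$ and $[a]\geq1$, it is a quasi-geodesic with constants $O(1)$, and $|a^j|=j[a]+O(1)$ for $j\geq0$.

\begin{Lem}\label{axes} Let $a,a'$ be seeds.
\begin{enumerate}
\item[a)] $\ov(A_a,Z_W)=O(1)$ for every wall $W$.
\item[b)] For $h\in H$, we have $\ov(A_a,hA_{a'})=O(1)$ unless $E(a)=hE(a')h^{-1}$.
\end{enumerate}
\end{Lem}

{\bf Proof:} The element $a$ moves the points of $A_a$ by $O(1)$. So a segment of $A_a$ lying near $Z_W$ also lies near $Z_{aW}$. As $a$ is odd, $W$ and $aW$ have different colours, and (a) follows from (S3). If the overlap in (b) is large, then $a$ and $ha'h^{-1}$ move two distant points by $O(1)$, so they commute by Lemma \ref{acyl}. \hfill$\square$

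\medskip
Consider a path made of {\it syllables}, each reading a power $a^{\pm l}$ with $l\geq N$ (possibly infinite). Assume that consecutive syllables are separated by {\it junctions}: a junction has one or two letters, total length at most 2, and label outside $E(a)$. A syllable lying on $hA_a$ determines the subgroup $hE(a)h^{-1}$. Consecutive syllables determine distinct subgroups, so their overlap is $O(1)$. By (H3), the path is a quasi-geodesic with constants $O(1)$. By Lemma \ref{axes}(a), its overlap with every carrier is $O(1)$. So there is an integer $r_0=O(1)$ such that the letters of the path meeting a given carrier are among $r_0$ consecutive letters.

In particular each $f_W$ has a value at each end of such a path. A wall {\it crosses} an oriented bi-infinite path of this kind if it separates its two ends. Its {\it position} is then the first letter whose endpoints it separates. Whether a wall crosses the path with position at a given letter depends only on the $r_0$ letters on each side of that letter.

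Let $\alpha$ be the number of walls crossing $A_a$ with position at a given letter. An element $b\in\{s_1,s_2,s_3\}$ has order 3, so it is not in $E(a)$. Let $A_{a,b}$ be the line reading $\cdots aabaa\cdots$, where the letter $b$ joins $o$ to $bo$.

\begin{Lem}\label{count} There is $r_1=O(1)$, with $r_1\geq r_0$, such that the following holds for every seed $a$. We have $M=O(\alpha)$. Moreover, for some $b\in\{s_1,s_2,s_3\}$, the number $\beta$ of walls crossing $A_{a,b}$ with position within $r_1$ letters of $b$ satisfies $\psi(a)=O(\alpha+\beta)$.
\end{Lem}

{\bf Proof:} For large $j$, apply (S4) and (H5) to a subsegment of $[a^{-j}o,a^jo]$ of length $R$, at distance $O(1)$ from $o$. We get $M$ walls crossing $A_a$, with positions within $O(1)$ letters of $o$. So $M=O(\alpha)$.

Let $a^+$ be the positive end of $A_a$, and let $B^+$ be the set of walls separating $o$ from $a^+$. Let $B\subset B^+$ be the finite set of those which separate $a^jo$ from $a^{j+1}o$ for some $0\leq j\leq r_0$. A wall separating $o$ from $ao$ lies in $B\cup aB$, so $\#B\geq\psi(a)/2$. The carrier of a wall in $B^+\setminus B$ avoids the negative half of $A_a$, so such a wall crosses $A_a$.

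By (\ref{free}), the set $B$ spans a forest in the Schreier graph of $F$. Hence $\#(B\setminus cB)\geq\#B/2$ for one of the two generators $c=s_1^{-1}s_i$ of $F$. Let $W\in B\setminus cB$. Its carrier is at distance $O(1)$ from $o$. There are three possibilities.
\begin{itemize}
\item $c^{-1}W\in B^+$. Then $c^{-1}W$ crosses $A_a$ within $O(1)$ letters of $o$. There are $O(\alpha)$ such walls.
\item $W$ separates $o$ from $co$. There are at most $2M=O(\alpha)$ such walls.
\item Otherwise $W$ separates $a^+$ from $ca^+$, so $s_1W$ separates $s_1a^+$ from $s_ia^+$. Then $s_1W$ crosses $A_{a,s_1}$ or $A_{a,s_i}$, within $O(1)$ letters of the junction.
\end{itemize}
The lemma follows, with $b=s_1$ or $b=s_i$. \hfill$\square$

\medskip
For each seed $a$, fix $b=b(a)$ as in Lemma \ref{count}. Call two seeds equivalent if they have the same $b$ and are conjugate by a power of $b$. We define $\Aa$ to be a set of representatives.

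\subsection{Trees}

Let $a\in\Aa$ and $b=b(a)$. Set $g=g_a$ if $g_a\notin E(a)$, and $g=g_ab$ otherwise. Then $g$ is even, $g\notin E(a)$, $|g|\leq2$ and $\psi(g)\leq2M$.

Let $\Theta$ be the complete graph on four vertices, with oriented edges and a base vertex. At each vertex, number the three half-edges by $0,1,2$. Fix pairwise distinct primes $\nu_{e,j}$, for $e$ an edge and $1\leq j<m$. Define odd integers by
$$n_{e,1}=N,\qquad n_{e,j+1}=n_{e,j}+2\nu_{e,j}.$$
Since $N$ is chosen after these primes, we may assume that $n_{e,j}\leq N+N/m$. If the initial and final half-edges of $e$ have numbers $i$ and $i'$, label $e$ by the word
$$b^i\,a^{n_{e,1}}\,b\,a^{n_{e,2}}\,b\cdots b\,a^{n_{e,m}}\,b^{-i'}.$$
On one edge not containing the base vertex, replace the middle letter $b$ by $g$. All the labels are even.

A reduced path in $\Theta$ reads a path with syllables and junctions as above; the junction at a vertex has label $b^{\pm1}$. The junctions at vertices and at the letter $g$ are called {\it special}, and the others {\it ordinary}. Since reduced paths give quasi-geodesics, $\pi_1(\Theta)$ embeds in $H$. Its image $K_a$ consists of even elements. The edges at the base vertex form a spanning tree, which gives a free basis $x_1,x_2,y$ of $K_a$ such that
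\begin{equation}\label{basis}
y=wgw',\ \mbox{ and $x_1,x_2,w,w'$ are words of length $O(mN)$ in $a$ and $b$.}
\end{equation}

The universal cover $T_a$ of $\Theta$ maps $K_a$-equivariantly to $X$, with its base vertex sent to $o$. By a {\it tree} we mean one of the translates $T=hT_a$, indexed by $a\in\Aa$ and $hK_a\in H/K_a$. We set $K_T=hK_ah^{-1}$, and we use the same notation for points of $T$ and their images in $X$. Trees are $O(1)$-quasi-convex, and have overlap $O(1)$ with all carriers.

We give $T$ an auxiliary metric $d_T$, in which each syllable, together with half of each adjacent junction, is uniformly parametrized and has length 1. So edges have length $m$. For $u,u'\in hT_a$ with $d_T(u,u')\leq10m$, we have
\begin{equation}\label{length}
d(u,u')=N[a]\,d_T(u,u')+O(N).
\end{equation}
The {\it trace} on $T$ of a geodesic $\gamma$ is the segment of $T$ between projections of the endpoints of $\gamma$. If the trace is long, then by (H2) it is at Hausdorff distance $O(1)$ from a subsegment of $\gamma$. We call that subsegment the part of $\gamma$ {\it following} $T$.

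\begin{Lem}\label{pieces} Distinct trees have overlap $O(N)$. In particular the stabilizer in $H$ of any bounded neighborhood of $T$ is $K_T$, and $K_T\cap K_{T'}=\{1\}$ for $T\neq T'$.
\end{Lem}

{\bf Proof:} Suppose that the overlap of $hT_a$ and $h'T_{a'}$ is a large multiple of $N$. Then they contain reduced paths, with at least 30 syllables each, at Hausdorff distance $O(1)$. An interior syllable of one path runs along some syllable of the other for a length at least $N/2-O(1)$. By Lemma \ref{axes}(b), these two syllables determine the same subgroup, and each has overlap $O(1)$ with the neighbors of the other. So the interior syllables of the two paths match one by one. Special junctions are at least $m/2$ syllables apart. We therefore find five consecutive syllables separated by ordinary junctions in both paths. Let $E_1,\ldots,E_5$ be the subgroups that they determine.

In the first path, let $h_jo$ be the origin of the $j$-th of these syllables, where $h_j$ is the element read along the tree. Let $l_j$ be the corresponding exponent. Then $h_{j+1}=h_ja_1^{l_j}b_1$, where $(a_1,b_1)$ is $(a,b)$ or $(a^{-1},b^{-1})$ according to the direction in which the edge is read. For $j=2,3,4$, the element
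$$\gamma_j=h_{j+1}h_j^{-1}=h_ja_1^{l_j}b_1h_j^{-1}$$
conjugates the pair $(E_{j-1},E_j)$ to the pair $(E_j,E_{j+1})$. It is the only element to do so, since the $E_j$ are self-normalizing and $E_{j-1}\cap E_j=\{1\}$. So the second path gives the same elements $\gamma_j$. For $j=3,4$ we have
$$\gamma_j\gamma_{j-1}^{-1}=h_ja_1^{\,l_j-l_{j-1}}h_j^{-1}.$$
Taking translation lengths, we see that the ratio $|l_4-l_3|/|l_3-l_2|$ is the same for both paths. It is a ratio of two distinct primes $\nu_{e,j}$, so it determines both of them. Hence the two paths read the same five syllables of $\Theta$ in the same direction.

Denote by a prime the data of the second path, and set $c=h_3^{-1}h_3'$. The second formula and the cyclicity of $E(a)$ give $ca'c^{-1}=a$. The first formula then gives $cb'c^{-1}=b$. By (S2), we have $b'=b$ and $c\in\langle b\rangle$. By the choice of $\Aa$ we get $a'=a$, and then $c\in\langle b\rangle\cap E(a)=\{1\}$. So $h_3=h_3'$. Now $h^{-1}h_3$ and $h'^{-1}h'_3$ label paths of $\Theta$ from the base vertex to the same point. Thus $hK_a=h'K_a$. \hfill$\square$

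\section{Compound walls}

In this section we replace each wall by two copies of itself. The symbols $\psi,M,\alpha,\beta$ keep their values from before the doubling. We will group the walls into classes, so that the sum of the functions in a class separates no two ends of any tree.

\subsection{Cuts}

Suppose that a wall $W$ separates two ends of a tree $T$. Its carrier meets $T$ inside a subtree with $O(1)$ letters. As $T$ is trivalent, the complement of this subtree has two or three unbounded components. So $W$ partitions the ends in the same way as a unique edge $e$ of $T$, and we say that $W$ {\it crosses} $e$. Away from the vertices, its position on $e$ is defined as in Section 5.1. If the carrier meets $T$ within $r_0$ letters of a vertex, we take that vertex as the position. We regard positions as points of $e$. They lie within $O(1)$ of $Z_W$.

Fix $a\in\Aa$ and set $\omega=\alpha N+\beta$. By Lemma \ref{count}, we have $\psi(a)=O(\omega)$ and, for $N$ large, $\omega\geq8M$.

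\begin{Lem}\label{equi} Let $e\simeq[0,m]$ be an edge of $T_a$, and let $i\in\{0,1\}$. The number of walls of colour $i$ crossing $e$ is even, and equal to $\omega(m+O(1))$. If they are listed in order of position, the $j$-th one has position $j/\omega+O(1)$.
\end{Lem}

{\bf Proof:} The number is even because of the doubling. Consider two consecutive letters $a$, more than $r_1$ letters away from all junctions. They are related by an odd element, which exchanges the two colours. So together they carry $2\alpha$ crossings of each colour, after doubling. Similarly, two consecutive ordinary junctions are related by a conjugate of the odd element $ba^{n_{e,j}}$. So their neighborhoods of $r_1$ letters together carry $2\beta$ crossings of each colour. Two consecutive syllables, with two ordinary junctions, thus carry $2\omega+O(\alpha N/m)$ crossings of each colour.

A wall crossing within $O(1)$ letters of a special junction separates the endpoints of one of $O(1)$ letters. There are $O(\psi(a)+M)=O(\omega)$ such walls. Summing up, the number of crossings of colour $i$ in $[0,x]$ is $\omega(x+O(1))$ for every $x\leq m$. \hfill$\square$

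\medskip
We now partition the walls crossing the edges of $T_a$ into pairs and triples, called {\it cuts}.
\begin{itemize}
\item For each vertex $v$ and each edge $e$ at $v$, select $4M$ walls of colour 0 crossing $e$ at $d_T$-distance $7m/10+O(1)$ from $v$. Arrange the selected walls into $4M$ triples, each with one wall on each edge at $v$.
\item An even number $2l$ of walls of colour 0 remain on each edge. Pair the $j$-th with the $(j+l)$-th, for $1\leq j\leq l$.
\item Split the walls of colour 1 on each edge into an initial and a final block, whose sizes are even and differ by at most 2. Pair the walls within each block by the previous rule.
\end{itemize}
The group $K_a$ preserves colours and acts freely on $T_a$, so these choices can be made $K_a$-invariant. We transport them to the other trees by $H$. On $hT_a$, the image of colour 0 under $h$ is called the {\it first colour}, and the image of colour 1 the {\it second colour}.

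A wall belongs to at most one cut of each tree. The sum of the functions $f_W$ over a cut of $T$ is constant on the ends of $T$. By Lemma \ref{equi}, the $d_T$-distance between the positions of two members of a cut is
\begin{equation}\label{jumps}
\begin{array}{ll}
m/2+O(1)\ \mbox{ or }\ 7m/5+O(1)&\mbox{for the first colour,}\\
m/4+O(1)&\mbox{for the second colour.}
\end{array}
\end{equation}

\begin{Def} A {\it compound wall} $\hat W$ is a class for the equivalence relation generated by belonging to a common cut. Its colour is the colour of its members, and its carrier $Z_{\hat W}$ is the union of their carriers.
\end{Def}

\subsection{Geometry of compound walls}

Two members of a compound wall are joined by a {\it chain} $W_0,C_1,W_1,\ldots,C_l,W_l$, where $W_{i-1}$ and $W_i$ are distinct members of the cut $C_i$, and consecutive cuts are distinct. Consecutive cuts then belong to distinct trees. Given $z\in Z_{W_0}$ and $z'\in Z_{W_l}$, the chain defines a broken geodesic from $z$ to $z'$. Its {\it jumps} join the positions of $W_{i-1}$ and $W_i$ on the tree of $C_i$. Its other pieces, the {\it links}, lie within $O(1)$ of the carriers $Z_{W_i}$.

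A link has overlap $O(1)$ with every jump, and consecutive jumps have overlap $O(N)$. Jumps have length at least $(m/4-O(1))N$. As $m$ is large, (H3) applies: $[z,z']$ is a union of shadows, at Hausdorff distance $O(N)$ from the links and jumps. The shadows of jumps have length at least $mN/5$. In particular,
\begin{equation}\label{apart}
\mbox{distinct members of $\hat W$ have carriers at distance at least $mN/5$.}
\end{equation}
So $Z_{\hat W}$ is closed, and a compact path meets finitely many of these carriers. We may therefore define $f_{\hat W}$ by
$$f_{\hat W}(x)-f_{\hat W}(y)=\sum_{W\in\hat W}\big(f_W(x)-f_W(y)\big).$$
The compound walls form a system of walls. By (\ref{apart}),
\begin{equation}\label{short}
\mbox{if $|h|\leq2R$, exactly $2\psi(h)$ compound walls separate $o$ from $ho$.}
\end{equation}

For each tree $T$, let $Y_T$ be its closed neighborhood of a fixed radius $O(1)$, chosen so that $Y_T$ is strongly quasi-convex.

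\begin{Lem}\label{compound} Let $\hat W$ be a compound wall.
\begin{enumerate}
\item[a)] $Z_{\hat W}$ is $O(mN)$-quasi-convex, and has overlap $O(mN)$ with every tree.
\item[b)] For every tree $T$, the function $f_{\hat W}$ takes a single value $f_{\hat W}(T)$ on the points of $Y_T$ outside an $O(mN)$-neighborhood of $Z_{\hat W}$.
\item[c)] Carriers of compound walls of different colours have overlap $O(mN)$.
\end{enumerate}
\end{Lem}

{\bf Proof:} Quasi-convexity holds because jumps have length $O(mN)$.

\medskip
{\bf Claim:} Let $[z,z']$ be the geodesic of a chain, and let $\tau$ be its part following a tree $T$. Either $\tau$ has length $O(N)$, or the chain has a jump on $T$. If there is such a jump, its shadow coincides with $\tau$ up to $O(N)$.

\medskip
Indeed, the shadow of a link, or of a jump on another tree, meets $\tau$ in length $O(N)$. In particular $\tau$ cannot contain the shadow of a jump on another tree. If there is no jump on $T$, then $\tau$ is covered by three such intersections. The shadow of a jump on $T$ is contained in $\tau$ up to $O(N)$. On each side of it there is a link, followed by a jump on another tree or by the end of the chain. So $\tau$ extends beyond it only by $O(N)$. This proves the Claim, and (a) follows.

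For (b), note that $Z_{\hat W}\cap T$ has diameter $O(mN)$. By (\ref{apart}), finitely many members of $\hat W$ have a carrier meeting $T$. Those which separate ends of $T$ form a disjoint union of cuts of $T$. Hence $f_{\hat W}$ is constant on the ends of $T$. A point of $Y_T$ far enough from $Z_{\hat W}$ is joined to an end of $T$ by a path avoiding $Z_{\hat W}$, which proves (b).

For (c), suppose that the overlap is a large multiple of $mN$. Then geodesics of chains of the two compound walls stay $O(1)$-close along a segment whose length is a large multiple of $mN$. Suppose that the middle third of this segment contains the shadow of a jump of one of the chains, on a tree $T$. The parts of the two geodesics following $T$ then agree up to $O(N)$. By the Claim, the other chain also has a jump on $T$, of the same length up to $O(N)$. This contradicts (\ref{length}) and (\ref{jumps}), or the fact that colours 2 and 3 have no jumps. So the middle third contains no such shadow. Apart from end segments of length $O(mN)$, it then lies within $O(N)$ of a single link of each chain. This contradicts (S3). \hfill$\square$

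\medskip
The next lemma shows that the sums defining the functions $f_{\hat W}$ do not cancel too often.

\begin{Lem}\label{cross} There is $C=O(1)$ with the following property. Let $I$ be a subsegment of length at least $CmN$ of a geodesic $\gamma$, and assume that $I$ is not contained in the $N$-neighborhood of a tree. Then at least $4M$ compound walls separate the endpoints of $\gamma$ and have carriers whose projections to $\gamma$ lie within $O(mN)$ of $I$.
\end{Lem}

{\bf Proof:} We will find $4M$ walls $W$ separating the endpoints of $\gamma$, each with a point $w\in Z_W\cap\gamma$ within $O(mN)$ of $I$, such that:
\begin{enumerate}
\item[($*$)] the carrier of the compound wall $\hat W$ containing $W$ projects to $\gamma$ within $O(mN)$ of $w$, and no other member of $\hat W$ has a carrier meeting $\gamma$.
\end{enumerate}
The corresponding compound walls are then distinct, and they separate the endpoints of $\gamma$. We distinguish two cases.

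\medskip
{\it First case: the trace of $I$ on every tree has $d_T$-length less than $m/10$.} Apply (S4) and (H5) to two disjoint subsegments of length $R$ near the midpoint of $I$. After doubling, we get $4M$ walls $W$ separating the endpoints of $\gamma$, whose carriers project within $O(1)$ of this midpoint.

Let $z$ be in the carrier of another member of $\hat W$, and consider a chain from $w$ to $z$. The origin of its first jump is within $O(1)$ of $Z_W$, so it projects to $\gamma$ within $O(1)$ of $w$. It is also within $O(N)$ of $[w,z]$. So either $[w,z]$ diverges from $\gamma$ after a length $O(N)$, or the first jump starts within $O(N)$ of $w$. In the latter case, the jump has $m/4-O(1)$ syllables at least, and at most $m/10+O(1)$ of them run along $I$. In both cases $[w,z]$ diverges from $\gamma$ within $O(mN)$ of $w$, and before the middle of the shadow of the first jump. This gives ($*$).

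\medskip
{\it Second case: the trace of $I$ on some tree $T$ has $d_T$-length at least $m/10$.} Let $[u,u']$ be the trace of $\gamma$ on $T$. The part of $\gamma$ following $T$ meets $I$ without containing it. So we may assume that $u$ is within $O(1)$ of $I$.

\medskip
{\bf Claim:} There are $4M$ cuts of $T$ with the following properties, all distances being measured by $d_T$. One member has its position on $[u,u']$, within $2m$ of $u$, and at distance at least $m/200$ from $u$, from $u'$ and from the vertices. The other members have positions at distance at least $m/200$ from $[u,u']$.

\medskip
Let $v$ be a vertex with $d_T(v,u)\leq m/2$. If $d_T(v,u')\geq3m/4$, the $4M$ triples at $v$ have these properties. Otherwise $[u,u']$ lies in the union of two edges at $v$. Identifying one of them with $[0,m]$, with $v=0$, we may assume that it meets $[u,u']$ in an interval $[j_1,j_2]\subset[0,3m/4]$ of length at least $m/20-O(1)$. Set $j=\max(j_1,j_2-m/2)$. Consider the paired walls of the first colour with position $x\in[j+m/100,\,j+m/25]$. By Lemma \ref{equi} there are more than $4M$ of them. The partner of such a wall lies on the same edge, at $x\pm m/2+O(1)$. Now $x+m/2\geq j_2+m/100$ and $x-m/2\leq j_1-m/5$. This proves the Claim.

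Let $W$ be the member on $[u,u']$ of such a cut. The geodesic $\gamma$ follows $T$ for a length at least $(m/200-O(1))N$ on both sides of the position of $W$, while $\ov(Z_W,T)=O(1)$. Hence $Z_W$ projects to $\gamma$ within $O(1)$ of this position. On each side of it, $\gamma$ is joined to the crossed edge by a short path avoiding $Z_W$. So $W$ separates the endpoints of $\gamma$.

Take $w\in Z_W\cap\gamma$, and consider a chain from $w$ to a point $z$ in the carrier of another member of $\hat W$. If its first cut is on a tree other than $T$, the first link and the first jump have overlap $O(N)$ with $T$. Then $[w,z]$ diverges from $T$, hence from $\gamma$, after a length $O(N)$, although $d(w,z)\geq mN/5$. If the first cut is on $T$, it is the cut given by the Claim. Then $[w,z]$ passes within $O(N)$ of the position of another member of this cut. That position is at distance $O(mN)$ from $w$, and at distance at least $(m/200-O(1))N$ from $\gamma$. In both cases we get ($*$). \hfill$\square$

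\section{The quotient: proof of Proposition \ref{step}}

Let $X'$ be $X$ with the metric $d'=d/\lambda$. We choose $\lambda\geq2$ so large that $\delta/\lambda\leq\delta_0$, and that $R$ and all the quantities $O(mN)$ of Sections 5 and 6 become smaller than $\min(1,\Delta_0)/100$. This choice does not depend on the stage.

For $a\in\Aa$, the elements of $K_a$ moving some point of $X'$ by less than $10\pi\sinh\rho$ form finitely many conjugacy classes of $K_a$. By Lemma \ref{expander}, applied to the basis (\ref{basis}), there is a finite quotient $Q_a=K_a/P_a$ such that $P_a$ contains no such element except 1. We may take $Q_a$ as large as we like. By Lemma \ref{pieces}, Theorem \ref{SC} applies to the translates of the pairs $(P_a,Y_{T_a})$. We obtain $V$, $\bar H$, $\dot X$ and $(\bar X,\bar d)$, and the groups $Q_a$ embed in $\bar H$. All elements of $V$ are even.

In this section, a constant is {\it universal} if it depends only on $\delta$. We will check Definition \ref{stage} for the quotient with universal values of $\theta$ and $D$, provided that $\rho$ exceeds some universal constant. There is no circularity, because the values of these constants for $X$ have been made negligible by the rescaling.

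\subsection{The walls, and condition (S3)}

Let $\hat W$ be a compound wall, with carrier $Z$ and function $f$. Extend $f$ to $\dot X$ by giving it the value $f(T)$ on the open cone over $Y_T$.

This extension is locally constant at distance more than 2 from $Z$. That is clear inside the open cones. Let $x\in X'$ be at distance more than 2 from $Z$, and let $y$ be within $1/10$ of $x$, with radial projection $y_0$. By (\ref{compare}) we have $d'(x,y_0)<1$. So $f(x)=f(y_0)$, and $f(y_0)=f(y)$ by Lemma \ref{compound}(b).

Let $U$ be the open $(\rho/100)$-neighborhood of $Z$ in $\dot X$, and let $\bar Z$ be the image of $Z$ in $\bar X$.

\begin{Lem}\label{embed} The set $\bar Z$ is quasi-convex with a universal constant. If $x,y\in U$ and $\bar d(\bar x,\bar y)\leq\rho/100$, then $\dot d(x,y)=\bar d(\bar x,\bar y)$. In particular $U$ maps bijectively onto the open $(\rho/100)$-neighborhood $\bar U$ of $\bar Z$.
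\end{Lem}

{\bf Proof:} Let $\sigma$ be a geodesic of $X'$ with endpoints in $Z$. By Lemma \ref{compound}(a), it lies within 1 of $Z$, and the projection of each $Y_T$ to $\sigma$ has diameter at most 1. Map $\dot X$ to $\sigma$ by radial projection followed by projection in $X'$. Two points at distance at most 1 either lie in the same open cone, or both have depth at most 1. In both cases their images are at universally bounded $d'$-distance, by (\ref{compare}). So $\sigma$ is a quasi-geodesic of $\dot X$ with universal constants, and $Z$ is universally quasi-convex in $\dot X$.

Join $x,y\in U$ by a path of length at most $\dot d(x,y)+1$. By quasi-convexity it stays within $\rho/2$ of $X'$. By Theorem \ref{SC}(c), its image is a $(\rho/20)$-local $(1,1)$-quasi-geodesic. As $\rho$ is large, this image is a global $(2,1)$-quasi-geodesic. Taking $x,y\in Z$ gives the first assertion. We also get $\dot d(x,y)\leq2\bar d(\bar x,\bar y)+1$, and Theorem \ref{SC}(c) gives the second assertion. \hfill$\square$

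\medskip
We define a wall of $\bar X$ with carrier $Z^*=\bar Z^{+2}$. On $\bar U$, its function $\bar f$ is transported from $f$. To extend it, fix a universal constant $r_2$, large compared to $\delta$ and to the quasi-convexity constant of $Z^*$. If $\bar d(\bar x,Z^*)\geq r_2$, take a shortest path from $\bar x$ to $Z^*$, and give $\bar x$ the value of $\bar f$ at the point of this path at distance $r_2$ from $Z^*$. On $\bar U$ this agrees with the first definition. For two points at distance at most 1, and any choices of shortest paths, the two points so obtained are within $r_2/2$ of each other, by hyperbolicity. They are thus joined by a path in $\bar U\setminus Z^*$. So $\bar f$ is well defined, and locally constant off $Z^*$.

The pair $(Z^*,\bar f)$ depends only on the $V$-orbit of $\hat W$. We let $\bar\WW$ be the set of these orbits, with the induced colours and the induced action of $\bar H$. Since $V$ acts freely off the apices, Lemma \ref{embed} shows that
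\begin{equation}\label{disjoint}
vU\cap U=\emptyset\quad\mbox{for every }v\in V\setminus\{1\}.
\end{equation}
Applied to a wall of colour 2 fixed by $F$, this shows that $F$ embeds in $\bar H$. If $|h|\leq2R$, a wall of $\bar\WW$ separating $\bar o$ from $\bar h\bar o$ has a unique representative with $o\in U$, and then $ho\in U$ too. So (\ref{short}) gives part (b) of Proposition \ref{step}. Part (a) is clear.

It remains to bound the overlap of two carriers $Z_1^*,Z_2^*$ of different colours. Consider a geodesic of length at most $\rho/200$, within the universal distance given by (H1) of both. It lifts to $U_1$ and to $U_2$. After translating the second compound wall by an element of $V$, the two lifts coincide. Near each endpoint of the lift there are points of $Z_1$ and $Z_2$ at universally bounded distance for $\dot d$, hence for $d'$ by (\ref{compare}). By Lemma \ref{compound}(c), the length of the geodesic is universally bounded. As $\rho$ is large, there are no longer geodesics of this kind.

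This proves (S3) with a universal $\theta$. We fix $\theta$, and then $\eta$; both are universal.

\subsection{Conditions (S1) and (S2)}

Let $\eps_1=2\eps_0$ and $\eps_2=\pi\sinh(2\eps_1)$. By (H4), an isometry moving two points by at most $\eps_0$ moves the geodesics between them by at most $\eps_1$. Suppose that $h\in H$ moves $x\in\dot X$ by at most $\eps_1$. Then:
\begin{enumerate}
\item[($\dagger$)] if $x$ has depth more than $\eps_1$ in the cone over $Y_T$, then $h\in K_T$; if $x$ has depth at most $\eps_1$, then $h$ moves its radial projection by at most $\eps_2$ in $X'$.
\end{enumerate}
By Lemma \ref{acyl}, the elements moving two given points of $X'$ by at most $\eps_2$ form a tame set, as soon as these points are at distance at least $1+100\eps_2$.

Let $r_3=2+\pi\sinh(\eta+2)$, and fix a universal constant $r$, large compared to $\eps_2$ and $r_3$. A {\it test segment} is a geodesic $[x,y]$ of $\dot X$ of length $2r$ whose midpoint lies in $X'$. By the four-point inequality, every apex $v$ then satisfies
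\begin{equation}\label{test}
\max\big(\dot d(x,v),\dot d(y,v)\big)\geq\rho+r-2\delta.
\end{equation}
A geodesic of $\bar X$ of length $2\rho$ meets the image of $X'$. So, by Theorem \ref{SC}(c), every geodesic of length at least $10\rho$ contains the image of a test segment within $2\rho$ of its midpoint.

Let $\bar h\in\bar H$ be non-trivial of finite order, and let $\bar c$ be a point moved at most $\eps_0$ by all its powers. We consider two cases.
\begin{itemize}
\item $\bar c$ is at distance at least $\rho/2$ from the apices. The lifts at a preimage $c$ of the powers of $\bar h$ form a subgroup $\langle h\rangle$ of $H$ isomorphic to $\langle\bar h\rangle$. So $\bar h$ has odd order. The groups $K_T$ are torsion-free. By ($\dagger$), any two points of $\dot X$ moved at most $\eps_1$ by $h$ are therefore within $D_0=1+100\eps_2+2\eps_1$ of each other. It follows that a point of $\bar X$ moved at most $\eps_0$ by $\bar h$ is within $D_0$ of $\bar c$: otherwise we could lift the point at distance $D_0+1$ from $\bar c$ on the geodesic leading to it.

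\item $\bar c$ is within $\rho/2$ of an apex $\bar v$. As apices are $2\rho$-separated, $\bar h$ fixes $\bar v$. So $\bar h$ is conjugate into some $Q_a$, and has odd order. We claim that the points moved at most $\eps_0$ by $\bar h$ are within $2\rho$ of $\bar v$. Otherwise, a geodesic from $\bar v$ to a counterexample gives a test segment $[x,y]$, moved at most $\eps_1$ by a lift $h$, where $x$ has depth $r$ in the cone over some $Y_T$, and $y$ is at distance at least $r$ from this cone. By ($\dagger$), we have $h\in K_T$. If $y$ has depth more than $\eps_1$, then $h$ also lies in $K_{T'}$ with $T'\neq T$, contradicting Lemma \ref{pieces}. If not, the radial projection $y_0$ of $y$ is moved at most $\eps_2$, and $d'(y_0,T)\geq r-\eps_1$. But $h$ moves every point of $T$ by at least $N$ for $d$, so (H2) gives $d'(y_0,hy_0)\geq2d'(y_0,T)-1$. This is again a contradiction.
\end{itemize}
So $\bar H$ has no involution, and a non-trivial element of finite order cannot move two points at distance $R/2$ or more by at most $\eps_0$.

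Next, consider elements of $\bar H$ which all move two such points by at most $\eps_0$. Choose a test segment $[x,y]$ above the geodesic between them, with midpoint $z$. The lifts at $z$ of our elements move $x,y,z$ by at most $\eps_1$. If both $x$ and $y$ have depth more than $\eps_1$, they lie in distinct cones by (\ref{test}), and the lifts are trivial by ($\dagger$) and Lemma \ref{pieces}. Otherwise, say that $x$ has depth at most $\eps_1$. The lifts move $z$ and the radial projection of $x$ by at most $\eps_2$ in $X'$. These points are at distance at least $r-\eps_1$, so the lifts commute. This proves (S1).

For (S2), note that $\bar s_i\neq1$ by Theorem \ref{SC}(c). The first case above applies to $\bar h=\bar s_i$ and $\bar c=\bar o$. We fix a universal $D\geq D_0$, large enough for Lemma \ref{seed}. If $\bar h\bar s_i\bar h^{-1}=\bar s_j$, then $\bar s_j$ moves $\bar h\bar o$ by at most 1, so $|\bar h|\leq D_0$. The relation therefore lifts to $H$, where (S2) holds.

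\subsection{Condition (S4)}

We already know that $\bar\psi(s)\leq2M$ for $s\in S$. By (H5), it is enough to prove the following: for each test segment $[x,y]$, at least $4M$ walls of $\bar\WW$ separate $\bar x$ from $\bar y$ and have carriers at distance at least $\eta$ from both.

Call $x$ {\it deep} if its depth exceeds $\eta+2$. If $x$ is not deep, let $x_0$ be its radial projection. If $x$ is deep in the cone over $Y_T$, let $x_0$ be a point of $T$. Define $y_0$ similarly, and let $\gamma$ be a geodesic of $X'$ from $x_0$ to $y_0$. By (\ref{test}), the points $x$ and $y$ are not in the same cone. Trees are unbounded, and distinct trees have bounded projections to each other. So, when $x$ is deep, we may choose $x_0$ so that $\gamma$ starts with a segment of length $r$ lying within 1 of $T$; and we may do the same for $y$ simultaneously. In all cases $\gamma$ has length at least $r$.

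Let $I$ be $\gamma$ with its two end segments of length $r_3$ removed. Suppose that $I$ lies within 1 of a tree $T'$, and let $v$ be the corresponding apex. If $x$ is deep, Lemma \ref{pieces} gives $T'=T$, so $\dot d(x,v)\leq\rho$. If $x$ is not deep, then $\dot d(x,v)\leq\rho+r_3+\eta+3$. The same holds for $y$, which contradicts (\ref{test}).

So Lemma \ref{cross} applies. It gives $4M$ compound walls separating $x_0$ from $y_0$, whose carriers $Z$ are at $d'$-distance at least $r_3-1$ from both points. For each of them, Lemma \ref{compound}(b) gives $f(x)=f(x_0)$ and $f(y)=f(y_0)$. Moreover $\dot d(x,Z)>\eta+2$. This is clear if $x$ is deep, and otherwise it follows from the inequality $\dot d(x_0,Z)>2\eta+4$ given by (\ref{compare}). Likewise $\dot d(y,Z)>\eta+2$.

As $f(x)\neq f(y)$, the segment $[x,y]$ passes within 2 of $Z$, so it lies in $U$. By Lemma \ref{embed}, the corresponding walls of $\bar\WW$ have the required properties. They are distinct by (\ref{disjoint}). So the quotient is a stage of weight $4M$.

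\subsection{End of the proof}

We prove (c). Let $|\bar t|<3D$, and choose a preimage $t$ with $\dot d(o,to)<3D$. Assume that $|t|\geq3D$. Lemma \ref{seed} gives $u=tw$ with $[u]\geq1$, so $d'(o,u^jo)\geq j/\lambda$. By (\ref{compare}), we have $\dot d(o,u^jo)\geq3D$ for some $j\leq\lambda\pi\sinh(2D)+1$. For the least such $j$, this distance is at most $6D+2$, so it equals $|\bar u^j|$ by Theorem \ref{SC}(c). Lemma \ref{seed}, applied to $\bar u^j$ in the new stage, gives a seed. It is a word of length at most $3j+2$ in $\bar t$ and $S$.

We prove (d). Every $q\in Q_a$ satisfies $|q|\leq2\rho$, since $q$ fixes an apex at distance $\rho$ from $\bar o$. The elements of $\bar H$ of length less than $3D$ are images of elements of the set $\{h\in H:\dot d(o,ho)<3D\}$. This set is finite by (\ref{compare}), and does not depend on the choice of the groups $Q_a$. So the counting statement holds if these groups are chosen large enough.

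Finally let $L$ be an $L^p$-type length function on $\bar H$. By (\ref{basis}), its values at the images of $x_1,x_2,w,w'$ are at most $O(mN)(L(\bar a)+\max_SL)$. Lemma \ref{expander} gives the same bound, multiplied by $c_p$, on $Q_a$, and in particular at the image of $y$. Since $g_a$ is $w^{-1}yw'^{-1}$ or $w^{-1}yw'^{-1}b^{-1}$, we get a bound of the same form for $L(\bar g_a)$. As $m$ and $N$ do not depend on the stage, this completes the proof of Proposition \ref{step}, and hence of Theorems \ref{quant} and \ref{main}. \hfill$\square$

\section{Link with Kazhdan sets and property PL}

The expanders in the construction could not have been replaced by bounded generation, as the following observation shows.

\begin{Prop}\label{noPL} An infinite, finitely generated group does not have property PL.
\end{Prop}

{\bf Proof:} Let $S$ be a finite generating set of the infinite group $G$. We construct increasing finite sets $A_n$ and decreasing infinite sets $\Omega_n\supset A_n$, with $\#A_n=n$, such that some element of $G$ is not a word of length at most $n$ in $S\cup\Omega_n$. Start with $A_0=\emptyset$ and $\Omega_0=G$.

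For an $n$-element subset $P$ of $\Omega_{n-1}\setminus A_{n-1}$, the number of words of length at most $n$ in $S\cup A_{n-1}\cup P$ is bounded by some $l$ independent of $P$. Fix $l+1$ elements of $G$, and assign to each $P$ one of them which is not such a word. By Ramsey's theorem, the same element is assigned to all $n$-element subsets of some infinite set $\Omega\subset\Omega_{n-1}\setminus A_{n-1}$. Set $\Omega_n=A_{n-1}\cup\Omega$, and form $A_n$ by adding a point of $\Omega$ to $A_{n-1}$.

The infinite set $A=\bigcup_nA_n$ lies in every $\Omega_n$. So the action of $G$ on its Cayley graph with respect to $S\cup A$ is neither bounded nor proper. \hfill$\square$

\medskip
{\bf Proof of Corollary \ref{conseq}:} By Theorem \ref{quant}, the group $G$ has the Haagerup property. So it acts properly on a space with measured walls \cite{CMV}, hence on an $L^p$-space for every $p$ (see the proof of Proposition 2.8 in \cite{TV}). The rest of (a), and (b), follow from property $BP_{L^p}$ by Propositions 2.1 and 2.8 in \cite{TV}.

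For (c), let $\pi$ be a unitary representation with a unit vector $\xi$ moved less than $1/(4C_2)$ by $S\cup A$, where $A$ is infinite. Theorem \ref{quant}(b), applied to $L(g)=\|\pi(g)\xi-\xi\|$, shows that the whole orbit of $\xi$ lies within $1/2$ of $\xi$. The vector of least norm in the closed convex hull of this orbit is non-zero and invariant. If $A$ generates $G$, the elements of $S$ are words of bounded length in $A$, so $A$ itself is a Kazhdan set. No finite set is a Kazhdan set, since $G$ does not have property (T).

For (d), property PL fails by Proposition \ref{noPL}. The character $(-1)^\chi$ is a unitary representation without non-zero invariant vectors, and its coefficients do not vanish at infinity. So the Howe-Moore property fails as well. \hfill$\square$

\end{document}
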